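\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Eig}{Eig}

\begin{document}

\title{A short proof that non-tracial free products of finite-dimensional
and other von Neumann algebras yield free Araki--Woods factors}
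\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hartglass and Nelson proved that a non-tracial free product of
finite-dimensional von Neumann algebras is a free Araki--Woods factor, up to an
explicit finite-dimensional summand. We give a short proof of this theorem and
of its infinite-dimensional extension. The main observation is that two free
projections suffice to split a copy of $L(\Z)$ off a corner of the free product.
Free absorption then determines the isomorphism class.
\end{abstract}

\section*{Introduction}

Free products of finite-dimensional von Neumann algebras with respect to traces
were computed by Dykema \cite{Dyk93}. Outside of a few small cases, the result is
the direct sum of an interpolated free group factor and a finite-dimensional
algebra. For non-tracial states, R\u{a}dulescu \cite{Rad95} found that
$M_2(\C)*L(\Z)$ is a factor of type $\mathrm{III}_\lambda$, and Dykema
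\cite{Dyk97} showed that a free product of finite-dimensional algebras is the
direct sum of a type $\mathrm{III}$ factor and a finite-dimensional algebra. Ueda
\cite{Ued11a,Ued11b,Ued16} extended this decomposition to general algebras and
studied the centralizer and the discrete core. These results do not determine the
isomorphism class of the type $\mathrm{III}$ summand.

The natural candidates are Shlyakhtenko's almost periodic free Araki--Woods
factors $(T_H,\vphi_H)$, one for each countable non-trivial subgroup $H<\R^+$
\cite{Shl97}. He asked the following, in connection with questions of Dykema.

\begin{quest*}
Is the type $\mathrm{III}$ summand of $(A,\phi)*(B,\psi)$ isomorphic to
$(T_H,\vphi_H)$, where $H$ is generated by the point spectra of the modular
operators $\Delta_\phi$ and $\Delta_\psi$?
\end{quest*}

Houdayer \cite{Hou07} obtained a positive answer for $M_2(\C)*M_2(\C)$ and other
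examples, under an inequality on the weights. The general answer is due to
Hartglass and Nelson \cite{HN21}, and it is their theorems that we reprove. By a
\emph{block} of an algebra we mean a direct summand that is a matrix algebra.

\begin{alphathm}\label{thm:A}
Let $(A,\phi)$ and $(B,\psi)$ be finite-dimensional von Neumann algebras of
dimension at least two with faithful states, not both tracial. Let $H<\R^+$ be
generated by the point spectra of $\Delta_\phi$ and $\Delta_\psi$. Then
\[
(A,\phi)*(B,\psi)\cong (T_H,\vphi_H)\oplus C,
\]
where $C$ is the following finite-dimensional algebra (possibly zero). Consider
an unordered pair consisting of a one-dimensional block $\C f$ of one of the two
algebras, of weight $\beta$, and a block $M_n(\C)$ of the other, on which the
state is $e_{ij}\mapsto\delta_{ij}\alpha_i$. Put
\[
\gamma=\sum_{i=1}^n\frac{1-\beta}{\alpha_i}.
\]
Each pair with $\gamma<1$ contributes one block $M_n(\C)$ to $C$, with weights
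$\alpha_i(1-\gamma)$ carried by minimal projections
$\overline{e_{ii}}\le e_{ii}\wedge f$. There are no other blocks.
\end{alphathm}

\begin{alphathm}\label{thm:B}
The same conclusion holds if finite-dimensionality is replaced by the assumption
that $A$ and $B$ are countable direct sums of algebras
$\cB(\cK)\mathbin{\overline\otimes}Y$ with product states. Here $\cK$ is a
separable Hilbert space, $\cB(\cK)$ has any faithful normal state, and $Y$ is one
of the following:
\begin{itemize}
\item an algebra with a faithful normal state that is generated by an increasing
sequence of separable atomic subalgebras, each invariant under the modular group;
\item $(L(\F_s),\tau)$ with $1\le s\le\infty$;
\item $(T_G,\vphi_G)$ with $G<\R^+$ countable and non-trivial.
\end{itemize}
\end{alphathm}

The first item includes $Y=\C$ and all infinite tensor products of
finite-dimensional algebras, so Theorem~\ref{thm:B} covers every case of
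\cite[Theorem B]{HN21}.

The proof in \cite{HN21} computes $M_n(\C)*\C^2$ by induction on $n$, using
Houdayer's theorem and the classification of free graph algebras \cite{HN20}. It
reaches Theorem~\ref{thm:A} through a case analysis on the weights, and
Theorem~\ref{thm:B} through a hyperfinite matricial model and a theory of standard
embeddings. We need none of these, and argue in three steps that apply to all
weights at once. Let $M=A*B$.
\begin{enumerate}[(1)]
\item Take non-trivial projections in the centralizers of $A$ and $B$, and let $p$
be the lightest among them and their complements. Then $pMp\cong Q*L(\Z)$ for some
algebra $Q$, which we never have to compute.
\item Since $Q$ is not tracial, $Q*L(\Z)$ freely absorbs $T_H$. Hence so does the
central summand $M_0$ of $M$ that contains $p$.
\item On the other hand, $T_H$ freely absorbs $A$ and $B$, and hence $M_0$. Thus
$M_0\cong M_0*T_H\cong T_H$.
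\end{enumerate}
Apart from the basic theory of modular groups and free products, we quote only the
tracial formulas and the results of Shlyakhtenko listed in
Section~\ref{sec:quoted}. In particular, the decomposition $M=M_0\oplus C$ of
Dykema and Ueda is derived along the way. The recently announced isomorphism of
the free group factors \cite{OAI26,Shl26} is not used.

The closest earlier work is \cite{Hou07}. Houdayer proved step (1) for
$M_2(\C)*\C^2$, under his inequality, by computing $Q$ explicitly. The device of
amalgamating over a matrix subalgebra and exchanging one factor
(Lemma~\ref{lem:exchange}) is his, and he studied a class of algebras similar to
the one in Section~\ref{sec:identify}. The compression technique of
Lemma~\ref{lem:corner} and the use of a rotation between two free projections come
from Dykema \cite{Dyk93,Dyk94}. A related conjugation in tracial amalgamated free
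products appears in \cite[Lemma 2.2]{LG26}. The final step is modeled on
Pe{\l}czy\'nski's decomposition method for Banach spaces. What we add is the
general form of step (1) and the absorption arguments that make it sufficient.

Section~\ref{sec:prelim} fixes notation and collects standard lemmas, with proofs.
Section~\ref{sec:fd} carries out the three steps and proves Theorem~\ref{thm:A}.
Section~\ref{sec:limits} treats direct sums and inductive limits and proves
Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

From now on an \emph{algebra} is a von Neumann algebra with separable predual,
together with a faithful normal almost periodic state. The state is always written
$\vphi$, its modular group $\sigma$, and the centralizer of $M$ is $M^\vphi$. All
the algebras in Theorems~\ref{thm:A} and~\ref{thm:B} are of this kind.

\begin{itemize}
\item \emph{Subalgebras} are unital and $\sigma$-invariant. A subalgebra
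$N\subset M$ thus has a state-preserving conditional expectation $E_N$, whose
kernel we write $M\ominus N$. Amalgamated free products are taken with respect to
these expectations. \emph{Isomorphisms} preserve states, and $\cong_N$ denotes an
isomorphism that is the identity on $N$. We say $X$ \emph{absorbs} $Y$ if
$X*Y\cong X$.

\item $\Eig_\lambda(M)=\{x\in M:\sigma_t(x)=\lambda^{it}x\text{ for all }t\}$.
These \emph{eigenoperators} span a dense $*$-subalgebra and satisfy
$\vphi(xy)=\lambda\vphi(yx)$ for $y\in M$. The polar part of such an $x$ lies in
$\Eig_\lambda(M)$ and its supports lie in $M^\vphi$. The point spectrum of
$\Delta_\vphi$ is $\Sp(M)=\{\lambda:\Eig_\lambda(M)\neq0\}$. The group generated
by $\Sp(P)\cup\Sp(Q)$ contains $\Sp(P*Q)$.

\item An \emph{atomic} algebra is a countable direct sum of type I factors. In each
factor we always choose matrix units with $\vphi(e_{ij})=\delta_{ij}\alpha_i$, so
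that $e_{ij}\in\Eig_{\alpha_i/\alpha_j}$. We write $M_{2,\lambda}$ for $M_2(\C)$
with $\alpha_2/\alpha_1=\lambda$. As in \cite{Dyk93}, a number under a direct
summand is its weight.

\item Corners by projections in $M^\vphi$ carry the normalized state. We call $M$
\emph{extremal} if $M^\vphi$ is a factor, and \emph{$H$-extremal} if in addition
$\Sp(M)=H\ne\{1\}$. If $M^\vphi$ is a $\mathrm{II}_1$ factor and $0<t\le1$, then
$M^t$ denotes $pMp$ for a projection $p\in M^\vphi$ with $\vphi(p)=t$. All such
$p$ are conjugate in $M^\vphi$, and $(M^s)^t\cong M^{st}$.
\end{itemize}

\subsection{Free group factors and free Araki--Woods factors}\label{sec:quoted}

Here are the results that we quote.

\begin{thm}[Voiculescu; see {\cite[Theorem 1.1]{Dyk93}}]\label{thm:two}
Let $p,q$ be free projections in a tracial algebra. Then
$\vphi(p\wedge q)=\max(0,\vphi(p)+\vphi(q)-1)$. If
$0<\vphi(p)\le\vphi(q)\le\frac12$, then
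\[
W^*(p,q)\cong\big(M_2(\C)\otimes L^\infty([0,\tfrac\pi2],\nu)\big)\oplus\C\oplus\C,
\]
where $\nu$ has no atoms, the scalar summands may be absent, and
\[
p=\begin{pmatrix}1&0\\0&0\end{pmatrix}\oplus0\oplus0,\qquad
q=\begin{pmatrix}\cos^2\theta&\cos\theta\sin\theta\\
\cos\theta\sin\theta&\sin^2\theta\end{pmatrix}\oplus1\oplus0 .
\]
\end{thm}

\begin{thm}[\cite{Dyk93,Dyk94,Rad94}]\label{thm:tracial}
Put $L(\F_1)=L(\Z)$. Then $L(\F_r)*L(\F_s)\cong L(\F_{r+s})$ for
$1\le r,s\le\infty$, and $L(\F_s)^t\cong L(\F_{1+(s-1)/t^2})$ for
$1<s\le\infty$. If $D$ is atomic and abelian with weights $(\alpha_i)$, then
$D*L(\Z)\cong L(\F_{2-\sum_i\alpha_i^2})$.
\end{thm}

It follows that every $L(\F_s)$ with $s>1$ is of the form $L(\Z)*Y$: take $Y$
finite-dimensional and abelian if $s<2$, and $Y=L(\F_{s-1})$ otherwise.

\begin{thm}[{\cite{Shl97}; see Corollary 5.5 and Theorems 6.4 and 6.7 there}]
\label{thm:shl}
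Let $H<\R^+$ be countable and non-trivial, and write
$T_\lambda=T_{\langle\lambda\rangle}$ for $0<\lambda<1$.
\begin{enumerate}[\normalfont(1)]
\item $T_H$ is $H$-extremal. It is isomorphic to the free product of the
$T_{\lambda_i}$, for any countable family $(\lambda_i)$ in $(0,1)$ that generates
$H$, with repetitions allowed.
\item $T_H*L(\F_\infty)\cong T_H$.
\item $T_\lambda\cong M_{2,\lambda}*L(\Z)$.
\end{enumerate}
\end{thm}

By the last two theorems, $L(\F_\infty)$ and $T_H$ absorb every atomic abelian
algebra and every $L(\F_s)$. Moreover, $T_H$ absorbs $T_G$ for $G\le H$, and a free
product of countably many copies of $T_H$ is isomorphic to $T_H$.

\subsection{Almost periodic states}

The next two lemmas are standard; compare \cite[Section 4]{Dyk97}.

\begin{lem}\label{lem:M2}
A non-tracial algebra has a subalgebra $M_{2,\lambda}$ or
$M_{2,\lambda}\oplus\C$ with $\lambda<1$. In particular, $M^\vphi=\C$ only if
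$M=\C$.
\end{lem}

\begin{proof}
Take a non-zero partial isometry $v\in\Eig_\lambda(M)$ with $\lambda<1$. If $v$
commuted with both $v^*v$ and $vv^*$, these projections would be equal,
contradicting $\vphi(vv^*)=\lambda\vphi(v^*v)$. Hence $(1-e)ve\neq0$ for some
projection $e\in M^\vphi$. The polar part of $(1-e)ve$ has orthogonal supports and
generates the required subalgebra.
\end{proof}

\begin{lem}\label{lem:extremal}
Let $X$ and $X'$ be $H$-extremal and $0<t\le1$.
\begin{enumerate}[\normalfont(1)]
\item $H$ is a group, and $q\Eig_\lambda(X)p\ne0$ for all $\lambda\in H$ and all
non-zero projections $p,q\in X^\vphi$. The factor $X^\vphi$ is of type
$\mathrm{II}_1$, and $X^t$ is $H$-extremal.
\item If $t\in H$, then $X^t\cong X$.
\item If $\Sp(\cB(\cK))\subset H$, then
$X\cong\cB(\cK)\mathbin{\overline\otimes}X^{\alpha_1}$, where
$\alpha_1=\vphi(e_{11})$.
\item If $X^t\cong(X')^t$, then $X\cong X'$.
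\end{enumerate}
\end{lem}

\begin{proof}
If $x,y$ are non-zero eigenoperators, then $xX^\vphi y\ne0$, because their supports
lie in the factor $X^\vphi$. This gives the first sentence of (1). Taking $p=q$
shows that $\Sp(pXp)=H$, so $p$ is not minimal in $X^\vphi$ by Lemma~\ref{lem:M2}.
This proves (1).

Suppose $\vphi(q)=\lambda\vphi(p)$ with $\lambda\in H$. By (1), a maximal partial
isometry $v\in q\Eig_\lambda(X)p$ satisfies $v^*v=p$ or $vv^*=q$. It satisfies
both, since $\vphi(vv^*)=\lambda\vphi(v^*v)$. For (2), take $p=1$ and use
$x\mapsto vxv^*$. For (3), choose orthogonal projections $p_i\in X^\vphi$ of weights
$\alpha_i$, and partial isometries $v_i\in\Eig_{\alpha_i/\alpha_1}(X)$ from $p_1$
to $p_i$. Then $e_{ij}\otimes y\mapsto v_iyv_j^*$ is the isomorphism. For (4),
choose $n$ with $1/n\le t$. Then $X^{1/n}\cong(X')^{1/n}$, and we apply (3) to
$M_n(\C)$ with its trace.
\end{proof}

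\subsection{Four lemmas on free products}

These lemmas are also known. The argument in the first goes back to Popa
\cite{Pop83}; see also \cite{Ued11a}.

\begin{lem}\label{lem:words}
In $P*Q$, an alternating product of non-scalar elements of $P$ and $Q$ is non-zero.
If $P^\vphi$ is diffuse and $Q\ne\C$, then $P*Q$ is extremal.
\end{lem}

\begin{proof}
Write each letter as a scalar plus a centered element. The product becomes a
non-zero reduced word plus a combination of shorter words, which are orthogonal to
it. This proves the first claim.

For the second, take unitaries $u_n\in P^\vphi$ tending weakly to $0$. Let $x=ax'b$
and $y=cy'd$, where $a,b,c,d\in P$ and $x',y'$ are reduced words that begin and end
with letters from $Q$. By freeness,
\[
\vphi(y^*u_nxu_n^*)=\vphi(c^*u_na)\,\vphi(d^*y'^*x'bu_n^*)\longrightarrow0 .
\]
Such elements span a dense subspace of $L^2(P*Q)\ominus L^2(P)$, and conjugation by
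$u_n$ is unitary on this space. So it has no non-zero vector fixed by all these
conjugations, and every central element $x$ of $(P*Q)^\vphi$ lies in $P$. By
Lemma~\ref{lem:M2} there is a non-zero centered $y\in Q^\vphi$. The reduced words
$(x-\vphi(x))y$ and $y(x-\vphi(x))$ are both equal and orthogonal, so $x$ is a
scalar.
\end{proof}

In particular, $Q*T_H$ is $H$-extremal whenever $\Sp(Q)\subset H$.

\begin{lem}[cf.\ {\cite[Proposition 4.1]{Hou07}, \cite[Lemma 1.4]{GGKLN26}}]
\label{lem:base}
If $D\subset F\subset Q$ and $D\subset Y$, then $Q*_DY=Q*_F(F*_DY)$.
\end{lem}

\begin{proof}
The space $(F*_DY)\ominus F$ is densely spanned by the words
$f_0y_1f_1\cdots y_kf_k$ with $k\ge1$, $y_i\in Y\ominus D$, $f_0,f_k\in F$, and the
other $f_i\in F\ominus D$. Consider an alternating product of such words and
elements of $Q\ominus F$, of length at least two. Since $Q\ominus F$ is an
$F$-bimodule contained in $Q\ominus D$, the product has the form
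$q_0y_1q_1\cdots y_mq_m$ with $m\ge1$, $q_0,q_m\in Q$, and the other
$q_i\in Q\ominus D$. It is killed by $E_Q$, and hence by $E_F$.
\end{proof}

Applying this repeatedly shows that $Q*(Y_1*Y_2*\cdots)$ is the free product of the
algebras $Q*Y_i$ with amalgamation over $Q$.

\begin{lem}[cf.\ {\cite[Theorem 1.2]{Dyk93}}]\label{lem:corner}
Let $M=Q*_FP$, and let $e\in F^\vphi$ be a minimal projection of $F$ such that $F$
and $ePe$ generate $P$. Then $eMe=eQe*ePe$. In particular, for algebras $Y,Z,F_0$
(we allow $F_0=0$) and $e=e_{11}\in\cB(\cK)$,
\begin{equation}\label{eq:corner}
e\Big(\big[(\cB(\cK)\mathbin{\overline\otimes}Y)\oplus F_0\big]*Z\Big)e
\;\cong\;Y*e\Big(\big[\cB(\cK)\oplus F_0\big]*Z\Big)e .
\end{equation}
\end{lem}

\begin{proof}
The algebra $M$ is generated by $Q$ and $ePe$, so $eMe$ is generated by $eQe$ and
$ePe$. For $x\in eMe$ we have $E_F(x)=\vphi(x)\vphi(e)^{-1}e$. Thus centered
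elements of $eMe$ are centered over $F$, and freeness over $F$ gives freeness in
$eMe$. For \eqref{eq:corner}, take $F=\cB(\cK)\oplus F_0$,
$P=(\cB(\cK)\mathbin{\overline\otimes}Y)\oplus F_0$ and $Q=F*Z$. Then
$P*Z=P*_FQ$ by Lemma~\ref{lem:base}.
\end{proof}

\begin{lem}[cf.\ {\cite[Lemma 4.2 and Theorem 4.3]{Hou07}}]\label{lem:exchange}
Let $F$ be an atomic subalgebra of each of $Q$, $P$ and $P'$. If $P$ and $P'$ are
extremal and isomorphic, then $Q*_FP\cong_QQ*_FP'$. In particular, if $F*Y$ and
$F*Y'$ are extremal and isomorphic, then $Q*Y\cong_QQ*Y'$.
\end{lem}

\begin{proof}
Identifying $P'$ with $P$ gives two embeddings $\iota,\iota'\colon F\to P$. Let
$e^k_{ij}$ be the matrix units of the $k$th summand of $F$. As $P^\vphi$ is a
finite factor, it contains partial isometries $v_k$ from $\iota(e^k_{11})$ to
$\iota'(e^k_{11})$. The unitary
$\sum_{k,i}\iota'(e^k_{i1})v_k\iota(e^k_{1i})$ lies in $P^\vphi$ and conjugates
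$\iota$ to $\iota'$. Hence $P\cong_FP'$, which gives the first claim. The second
follows by Lemma~\ref{lem:base}.
\end{proof}

\section{Free products of finite-dimensional algebras}\label{sec:fd}

Finite-dimensionality plays no role until the last lines of this section, so we
work with arbitrary algebras.

\subsection{Splitting off $L(\Z)$}

\begin{prop}\label{prop:split}
Let $M=A*B$, and let $p\in A^\vphi$ and $q\in B^\vphi$ be projections with
$0<\vphi(p)\le\vphi(q)\le\frac12$. Then $pMp\cong Q*L(\Z)$ for some algebra $Q$.
\end{prop}

\begin{proof}
Describe $N=W^*(p,q)\subset M^\vphi$ as in Theorem~\ref{thm:two}, and let
$F=M_2(\C)\oplus\C\oplus\C$ be its subalgebra of constant functions. Then $p$ is a
minimal projection of $F$, and $N$ is generated by $F$ and $pNp\cong L(\Z)$.
Rotation through the angle $-\theta$ defines a unitary $w\in N$ such that
\[
q':=wqw^*=\begin{pmatrix}1&0\\0&0\end{pmatrix}\oplus1\oplus0\in F .
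\]
Put $L=W^*(A,N)=A*W^*(q)$ and $B'=wBw^*$. By Lemma~\ref{lem:base},
$L=N*_{W^*(p)}A$ and $M=L*_{W^*(q)}B$. Since $w\in L^\vphi$, we may conjugate the
second decomposition by $w$ to get $M=L*_{W^*(q')}B'$.

Now let $L'=W^*(A,F)$ and $M'=W^*(L',B')$. Apply Lemma~\ref{lem:base} to the chains
$W^*(p)\subset F\subset N$ and $W^*(q')\subset L'\subset L$. This gives
\[
L=N*_FL'\qquad\text{and}\qquad M=L*_{L'}M' .
\]
One more application, to $F\subset L'\subset M'$, gives
\[
M=M'*_{L'}(L'*_FN)=M'*_FN .
\]
By Lemma~\ref{lem:corner}, $pMp=pM'p*pNp$.
\end{proof}

\subsection{Algebras that absorb $T_H$}

\begin{defn}
An algebra is \emph{$H$-stable} if it is $H$-extremal and absorbs $L(\F_\infty)$.
It is \emph{stable} if it is $H$-stable for some $H$.
\end{defn}

For example, $T_H$ is $H$-stable. Part (3) below was proved with a matricial model
in \cite[Lemmas 3.1 and 3.2]{HN20}. Here it is a formal consequence of (1) and (2).

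\begin{prop}\label{prop:stable}
Let $X$ be $H$-extremal, $T=T_H$ and $0<t\le1$.
\begin{enumerate}[\normalfont(1)]
\item If $X$ is stable, then $X*T\cong X$.
\item $X$ is stable if and only if $X^t$ is stable.
\item $T^t\cong T$. Consequently, $X^t\cong T$ implies $X\cong T$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\lambda\in H\cap(0,1)$. By Lemma~\ref{lem:extremal}(3), $X$ contains
$F=M_{2,\lambda}$. By Theorem~\ref{thm:shl},
\[
F*T_\lambda\cong F*L(\Z)*T_\lambda\cong T_\lambda*T_\lambda\cong T_\lambda
\cong F*L(\Z).
\]
So $X*L(\Z)\cong_XX*T_\lambda$ by Lemma~\ref{lem:exchange}. Taking the free product
of these isomorphisms over all $\lambda\in H\cap(0,1)$, with amalgamation over $X$,
gives $X*L(\F_\infty)\cong X*T$.

For (2) and (3) we may assume $t<1$. Let $Y$ be $H$-extremal and let $Z$ be
$L(\F_\infty)$ or $T$. Then $Z$ absorbs $\C^2$, so \eqref{eq:corner} with $\cK=\C$
gives
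\begin{equation}\label{eq:amplify}
\Big(\big[\underset{t}{Y}\oplus\underset{1-t}{\C}\big]*Z\Big)^t\cong Y*Z^t .
\end{equation}
Put $W_Y=\big[\underset{t}{Y}\oplus\underset{1-t}{\C}\big]*L(\F_\infty)$. It is
$H$-stable by Lemma~\ref{lem:words}, and $W_Y^t\cong Y*L(\F_\infty)$ by
\eqref{eq:amplify}.

(2) If $Y=X^t$ is stable, then $W_Y^t\cong X^t$. So $X\cong W_Y$ by
Lemma~\ref{lem:extremal}(4), and $X$ is stable. Conversely, let $X$ be stable and
choose $\lambda\in H$ with $\lambda<t$. Then
$(X^t)^{\lambda/t}\cong X^\lambda\cong X$ is stable, so $X^t$ is stable by the
implication just proved.

(3) We have $W_T^t\cong T$. By (1),
$W_T\cong W_T*T\cong\big[\underset{t}{T}\oplus\underset{1-t}{\C}\big]*T$, so
\eqref{eq:amplify} also gives $W_T^t\cong T*T^t$. Finally $T*T^t\cong T^t$, by (2)
and (1). The last assertion follows from Lemma~\ref{lem:extremal}(4).
\end{proof}

\begin{prop}\label{prop:oneZ}
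If $Q$ is not tracial, then $Q*L(\Z)$ is stable.
\end{prop}

\begin{proof}
Take $F\subset Q$ as in Lemma~\ref{lem:M2}. Both $F*L(\Z)$ and $Q*L(\Z)$ are
non-tracial, and they are extremal by Lemma~\ref{lem:words}. We claim that
$F*L(\Z)$ is stable. If $F=M_{2,\lambda}$, then it is $T_\lambda$. If
$F=\underset{t}{M_{2,\lambda}}\oplus\underset{1-t}{\C}$, then \eqref{eq:corner} and
Theorem~\ref{thm:tracial} give, for some $s>1$ and some $Y$,
\[
(F*L(\Z))^t\cong M_{2,\lambda}*L(\F_s)\cong M_{2,\lambda}*L(\Z)*Y\cong T_\lambda*Y .
\]
This absorbs $L(\F_\infty)$, so the claim follows from
Proposition~\ref{prop:stable}(2).

Thus $F*L(\Z)\cong F*L(\F_\infty)$. By Lemma~\ref{lem:exchange},
$Q*L(\Z)\cong Q*L(\F_\infty)$, which absorbs $L(\F_\infty)$.
\end{proof}

\subsection{Computing the finite-dimensional summand}

The decomposition below, with $M_0$ extremal, is due to Dykema \cite{Dyk97} and Ueda
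\cite{Ued11a,Ued11b}. The additional point is that $M_0$ is stable.

\begin{thm}\label{thm:structure}
Let $A,B\neq\C$ be algebras, not both tracial, and let $H$ be the group generated by
$\Sp(A)\cup\Sp(B)$. Then $M=A*B$ decomposes as $M_0\oplus C$, where $M_0$ is
$H$-stable and $C$ is the finite-dimensional algebra described in
Theorem~\ref{thm:A}.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:M2}, both $A^\vphi$ and $B^\vphi$ contain non-trivial
projections. Call a projection \emph{light} if it has the least weight among
$e,1-e,f,1-f$, for some non-trivial projections $e\in A^\vphi$ and $f\in B^\vphi$.
Proposition~\ref{prop:split} applies to every light projection, possibly with $A$
and $B$ interchanged.

\medskip\noindent\textbf{Step 1: the stable summand.}
Fix a light projection $p$, say $p\in A$, and a non-trivial projection
$q\in B^\vphi$. Let $x$ be a non-zero eigenoperator of $A$ or $B$ with eigenvalue
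$\lambda\ne1$. By Lemma~\ref{lem:words}, $pqxqp\neq0$ if $x\in A$, and $pxp\ne0$ if
$x\in B$. Hence
\[
\Sp(A)\cup\Sp(B)\subset\Sp(pMp)\subset H .
\]
In particular $pMp\cong Q*L(\Z)$ is not tracial, so neither is $Q$. By
Proposition~\ref{prop:oneZ}, $pMp$ is stable. Its point spectrum is then a group,
so it equals $H$.

Let $z$ be the central support of $p$ in $M^\vphi$. Then $M_0:=zMz$ is
$H$-extremal, and it is stable by Proposition~\ref{prop:stable}(2). We claim that
$z$ is central in $M$. Otherwise there is a non-zero $x\in(1-z)\Eig_\lambda(M)z$
for some $\lambda\in H$. By Lemma~\ref{lem:extremal}(1), there is a non-zero
$y\in\Eig_{1/\lambda}(M_0)$ whose left support lies under the right support of $x$.
Then $0\ne xy\in(1-z)M^\vphi z=\{0\}$, which is absurd. Thus $M=M_0\oplus C$ with
$C=M(1-z)$, and $M_0$ is an infinite-dimensional factor.

Any other light projection $r$ lies, in the same way, under a minimal central
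projection of $M$. By Lemma~\ref{lem:words}, $rqp\ne0$ or $rp\ne0$, so this central
projection is $z$. Hence \emph{every light projection lies under $z$}.

\medskip\noindent\textbf{Step 2: $C$ is finite-dimensional.}
Assume $C\neq0$ and put $\pi(x)=x(1-z)$. Since $\pi$ kills all light projections,
there are no projections $e\in A^\vphi$ and $f\in B^\vphi$ with both $\pi(e)$ and
$\pi(f)$ non-scalar. So one of $\pi(A^\vphi)$ and $\pi(B^\vphi)$ consists of
scalars, say the latter.

Let $e\in A$ and $f\in B$ be the central projections supporting $\pi|_A$ and
$\pi|_B$. Then $B^\vphi f=\C f$, so $Bf=\C f$ by Lemma~\ref{lem:M2}. In particular
$f\ne1$, and $C=\pi(A)$ is $*$-isomorphic to $Ae$. A non-zero projection
$g\in A^\vphi e$ satisfies $g\wedge f\ge g(1-z)\neq0$, so $\vphi(g)>1-\vphi(f)$ by
Theorem~\ref{thm:two}. Therefore $e$ is a finite sum of minimal projections of
$A^\vphi$. These are minimal in $A$ by Lemma~\ref{lem:M2}, so $Ae$ and $C$ are
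finite-dimensional. Moreover, the unit of each block of $C$ lies under $f$ and
under the unit of a block of $A$.

\medskip\noindent\textbf{Step 3: the blocks of $C$.}
Consider any pair of blocks as in Theorem~\ref{thm:A}, say $\C f\subset B$ and
$M_n(\C)\subset A$. Put
\[
r_j=e_{1j}(e_{jj}\wedge f)e_{j1},\qquad r=r_1\wedge\dots\wedge r_n,\qquad
c=\sum_{i=1}^ne_{i1}re_{1i}.
\]
The projection $c$ commutes with $A$ and lies under $f$. So it is central in $M$,
and $Mc=M_n(\C)c$. Any central projection $c'$ of $M$ that lies under $f$ and
$\sum_ie_{ii}$ satisfies $c'e_{11}=e_{1j}(c'e_{jj})e_{j1}\le r_j$ for all $j$, so
$c'\le c$. Different pairs give orthogonal projections $c$. By Step 2, the blocks
of $C$ are therefore exactly the non-zero algebras $Mc$.

It remains to find the weights. By Theorem~\ref{thm:two}, the projection $r_j$ in
the centralizer of $e_{11}Me_{11}$ has normalized weight
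\[
t_j=\frac{\vphi(e_{jj}\wedge f)}{\alpha_j}
=\max\Big(0,\,1-\frac{1-\beta}{\alpha_j}\Big).
\]
We check that $r_1,\dots,r_n$ are free in $e_{11}Me_{11}$. Let
$D=W^*(1,e_{11},\dots,e_{nn})$, so that $M=A*_D(D*B)$ by Lemma~\ref{lem:base}. The
element $x_j=e_{jj}\wedge f-t_je_{jj}$ lies in $(D*B)\ominus D$, and
$e_{ij}\in A\ominus D$ for $i\ne j$. If consecutive indices among $j_1,\dots,j_k$
are distinct, then
\[
(r_{j_1}-t_{j_1}e_{11})\cdots(r_{j_k}-t_{j_k}e_{11})
=e_{1j_1}x_{j_1}e_{j_1j_2}x_{j_2}\cdots x_{j_k}e_{j_k1}
\]
is a reduced word over $D$, once any factor $e_{11}$ at either end is dropped. Its
state is thus zero, which proves freeness. Repeated use of Theorem~\ref{thm:two} now
shows that $r$ has normalized weight
\[
\max\Big(0,\,1-\sum_j(1-t_j)\Big)=\max(0,1-\gamma).
\]
So $c\neq0$ exactly when $\gamma<1$. In that case $\overline{e_{ii}}:=ce_{ii}$ lies
under $e_{ii}\wedge f$, and $\vphi(ce_{ij})=\delta_{ij}\alpha_i(1-\gamma)$.
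\end{proof}

\subsection{Identifying the type III summand}\label{sec:identify}

Fix a countable non-trivial subgroup $H<\R^+$ and put $T=T_H$. Let $\cS_H$ be the
class of algebras $Y$ with $Y*T\cong T$. Its members satisfy $\Sp(Y)\subset H$. By
Section~\ref{sec:quoted}, it contains the atomic abelian algebras, every $L(\F_s)$,
and every $T_G$ with $G\le H$.

\begin{prop}\label{prop:class}
\leavevmode
\begin{enumerate}[\normalfont(1)]
\item If $Y$ and $\cB(\cK)\oplus F_0$ belong to $\cS_H$, then so does
$(\cB(\cK)\mathbin{\overline\otimes}Y)\oplus F_0$.
\item If $\Sp(\cB(\cK))\subset H$, then $\cB(\cK)\in\cS_H$.
\item Every finite-dimensional algebra $F$ with $\Sp(F)\subset H$ belongs to
$\cS_H$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t=\vphi(e_{11})$. We use Proposition~\ref{prop:stable}(3) throughout.

(1) The algebra $X=[(\cB(\cK)\mathbin{\overline\otimes}Y)\oplus F_0]*T$ is
$H$-extremal. By \eqref{eq:corner}, $X^t\cong Y*T^t\cong T$. Hence $X\cong T$.

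(2) By Lemma~\ref{lem:extremal}(3), $T\cong\cB(\cK)\mathbin{\overline\otimes}T$.
The algebra $X=\cB(\cK)*T$ is $H$-stable, so $X^t$ absorbs $T$ by
Proposition~\ref{prop:stable}. Using \eqref{eq:corner},
\[
T\cong(T*T)^t\cong\big((\cB(\cK)\mathbin{\overline\otimes}T)*T\big)^t
\cong T*X^t\cong X^t .
\]
Hence $X\cong T$.

(3) The center of $F$ belongs to $\cS_H$. Replace its summands by the blocks of $F$
one at a time, using (2), and (1) with $\cK=\C$.
\end{proof}

\begin{thm}\label{thm:main}
In the setting of Theorem~\ref{thm:structure}, if $A,B\in\cS_H$, then
$M_0\cong T_H$.
\end{thm}

\begin{proof}
We have $M*T\cong A*(B*T)\cong T$. Let $z$ be the unit of $M_0$. The
finite-dimensional subalgebra $\C z\oplus C$ of $M$ belongs to $\cS_H$ by
Proposition~\ref{prop:class}(3). So \eqref{eq:corner} and
Proposition~\ref{prop:stable}(3) give
\[
T\cong z(M*T)z\cong M_0*z\big([\C z\oplus C]*T\big)z\cong M_0*T .
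\]
Since $M_0$ is $H$-stable, $M_0*T\cong M_0$ by Proposition~\ref{prop:stable}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:class}(3), $A,B\in\cS_H$. Apply
Theorems~\ref{thm:structure} and~\ref{thm:main}.
\end{proof}

\section{Direct sums and inductive limits}\label{sec:limits}

For Theorem~\ref{thm:B} we only need to enlarge our supply of algebras in $\cS_H$.
One lemma handles both direct sums and inductive limits.

\begin{lem}\label{lem:chain}
Let $A$ be generated by subalgebras $\C=A_0\subset A_1\subset\cdots$. Suppose that
$A_n=A_{n-1}*_{F_n}G_n$ for each $n\geq 1$, where $F_n,G_n\in\cS_H$ and $F_n$ is
atomic. Then $A\in\cS_H$.
\end{lem}

\begin{proof}
We have $G_n*T\cong T\cong F_n*T$. By Lemmas~\ref{lem:base}
and~\ref{lem:exchange},
\[
A_n*T=A_{n-1}*_{F_n}(G_n*T)\;\cong_{A_{n-1}}\;A_{n-1}*_{F_n}(F_n*T)=A_{n-1}*T .
\]
Write $A*T\cong A*T^{(1)}*T^{(2)}*\cdots$, where each $T^{(n)}$ is a copy of $T$.
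Let $P_0=\C$ and $P_n=A_n*T^{(1)}*\dots*T^{(n)}$. Apply the display to
$A_n*T^{(n)}$ and take the free product with $T^{(1)}*\dots*T^{(n-1)}$. This gives
$P_n\cong_{P_{n-1}}P_{n-1}*T$. So $P_n$ is generated by $P_{n-1}$ and a copy of $T$
that is free from $P_{n-1}$. These copies form a free family that generates $A*T$.
Hence $A*T\cong T$.
\end{proof}

\begin{cor}\label{cor:closure}
\leavevmode
\begin{enumerate}[\normalfont(1)]
\item $\cS_H$ is closed under countable direct sums, with arbitrary weights.
\item If $\Sp(Y)\subset H$ and $Y$ is generated by an increasing sequence of atomic
subalgebras, then $Y\in\cS_H$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Finite sums follow from Proposition~\ref{prop:class}(1), as in the proof of
part (3) there. Let $A=\bigoplus_{i\ge1}Y_i$ with $Y_i\in\cS_H$, and let
$D=\bigoplus_{i\geq 1}\C\subset A$. Put
\[
A_n=\bigoplus_{i<n}Y_i\oplus\bigoplus_{i\ge n}\C,\qquad
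G_{n+1}=Y_n\oplus\bigoplus_{i\ne n}\C\qquad(n\ge1).
\]
Then $A_1=D\in\cS_H$, and $G_{n+1}\in\cS_H$ by Proposition~\ref{prop:class}(1). An
element of $A_n\ominus D$ and an element of $G_{n+1}\ominus D$ have product zero in
either order, so $A_{n+1}=A_n*_DG_{n+1}$. Lemma~\ref{lem:chain} applies, with
$F_1=\C$, $G_1=D$, and $F_n=D$ for $n\ge2$.

(2) The atomic subalgebras $A_1\subset A_2\subset\cdots$ belong to $\cS_H$ by (1)
and Proposition~\ref{prop:class}(2). Apply Lemma~\ref{lem:chain} with $F_n=A_{n-1}$
and $G_n=A_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For each summand $\cB(\cK)\mathbin{\overline\otimes}Y$ of $A$ or $B$, the group $H$
contains $\Sp(\cB(\cK))$ and $\Sp(Y)$. Thus $Y\in\cS_H$, by
Corollary~\ref{cor:closure}(2) or Section~\ref{sec:quoted}. By
Proposition~\ref{prop:class}, the summand belongs to $\cS_H$. So $A,B\in\cS_H$ by
Corollary~\ref{cor:closure}(1), and Theorems~\ref{thm:structure}
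and~\ref{thm:main} finish the proof.
\end{proof}

\begin{rem}
Hartglass and Nelson \cite{HN21} suggest that the conclusion should hold for all
injective algebras with almost periodic states. By Theorem~\ref{thm:main}, it would
be enough to show that each injective algebra $A$ with $\Sp(A)\subset H$ belongs to
$\cS_H$. We do not prove this here.
\end{rem}

\end{document}
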